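\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Fg}{{\bf Fg}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\hle}{\trianglelefteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\title[Finite generation for monomial and biserial relations]{Finite generation for Hochschild cohomology of Gorenstein algebras with monomial and biserial relations}
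\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when the finite generation conditions of Snashall--Solberg hold in a class of finite dimensional algebras that contains all monomial algebras and all special biserial algebras, over any field. They hold exactly when the algebra is Gorenstein and certain explicit products of the coefficients in its relations are roots of unity. The monomial case is a theorem of Dotsenko, G\'elinas and Tamaroff. We also extend Bardzell's bimodule resolution to the whole class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns the question of which finite dimensional algebras have a well behaved theory of support varieties. In the framework of Snashall and Solberg \cite{SS}, what is needed is the set of conditions \Fg: the Yoneda algebra should be a finite module over a Noetherian algebra of Hochschild classes. These conditions force the algebra to be Gorenstein \cite{EHSST}. Dotsenko, G\'elinas and Tamaroff \cite{DGT} proved the converse for monomial algebras; see also \cite{JST}. Their proof rests on the eventual periodicity of minimal resolutions over Gorenstein monomial algebras. We extend their theorem to a class in which resolutions over Gorenstein algebras need not be periodic, or even bounded.

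\begin{defn*}
A finite dimensional algebra $\Lambda=kQ/I$, with $I$ admissible, is \emph{special binomial} if $I$ is generated by paths and by elements $p_i-\lambda_iq_i$, indexed by a set $B$ of vertices, of the following kind. The coefficient $\lambda_i$ lies in $k^\times$. The \emph{arms} $p_i,q_i$ are nonzero paths from $i$ to a vertex $\nu i$, with different first arrows and different last arrows. Moreover:
\begin{enumerate}[(S1)]
\item every nonzero path starting at $i$ is an initial segment of $p_i$ or $q_i$, and every nonzero path ending at $\nu i$ is a final segment of $p_i$ or $q_i$;
\item an arrow ending at $i$ has nonzero product with at most one arrow starting at $i$, and an arrow starting at $\nu i$ has nonzero product with at most one arrow ending at $\nu i$.
\end{enumerate}
\end{defn*}

The case $B=\emptyset$ is that of arbitrary monomial algebras. Every special biserial algebra is special binomial, the binomials being the socle relations of its non-uniserial indecomposable projective-injective modules \cite{SW,WW}.

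For a path $p$, let $[p]\in\Z^{Q_1}$ count the occurrences of each arrow in $p$. We consider the following condition on the coefficients.
\begin{itemize}
\item[\textbf{(R)}] If $n\in\Z^B$ and $\sum_i n_i([p_i]-[q_i])=0$, then $\prod_i\lambda_i^{n_i}$ is a root of unity.
\end{itemize}

\begin{thm*}[Th.~\ref{main}]
A special binomial algebra over any field satisfies \Fg\ if and only if it is Gorenstein and satisfies {\rm(R)}.
\end{thm*}

Condition (R) is empty for monomial algebras, which recovers the theorem of \cite{DGT}. It also holds when all coefficients are $\pm1$, and when $k$ is algebraic over a finite field. In these cases a special biserial algebra satisfies \Fg\ if and only if it is Gorenstein.

The closest earlier work on non-monomial special biserial algebras deals with self-injective ones. Those of finite representation type are periodic by a theorem of Dugas \cite{Dug}. Snashall and Taillefer \cite{ST} treated a representation-infinite family. Erdmann and Solberg \cite{ES} found a root of unity criterion for weakly symmetric algebras with radical cube zero, and (R) reduces to their criterion where both apply. Our theorem does not reduce to the self-injective and monomial cases: Example \ref{new} gives a Gorenstein special biserial algebra whose singularity category is that of no self-injective algebra and of no Gorenstein monomial algebra.

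The proof in \cite{DGT} uses the $A_\infty$-structure of the Yoneda algebra. We work instead in the universal cover, where the total $\Ext$ space between two uniserial modules turns out to have dimension at most one. This determines the shape of the minimal bimodule resolution, with no Gorenstein hypothesis.

\begin{thm*}[Th.~\ref{resolution}]
In the universal cover of a special binomial algebra, the generators of the minimal bimodule resolution are indexed by certain pairs of vertices, called chains. The differential of a chain involves exactly the maximal chains strictly inside it, and each coefficient is, up to sign, a Laurent monomial in the $\lambda_i$.
\end{thm*}

For monomial algebras this is Bardzell's resolution \cite{Bar}. We then show that over a Gorenstein algebra the chains fall into finitely many sectors of dimension at most two, and we attach Hochschild classes to the directions in these sectors.

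Several ideas are borrowed. Obtaining a Hochschild class by summing over all rotations of a cycle comes from \cite{GSS,DGT}. Strings, bands and the order on one-sided strings go back to \cite{GP,WW,BR}, and coverings of special biserial algebras are used in \cite{WW}. Non-periodic bounded modules of the kind used for the necessity of (R) appear in \cite{Sch,Erd}.

\subsection*{Structure of the paper}
Section \ref{sec:ext} describes the universal cover and the bimodule resolution. Section \ref{sec:gor} studies syzygies over Gorenstein algebras and produces the sectors. Section \ref{sec:per} constructs the Hochschild classes, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:further} contains consequences and examples.

\subsection*{Conventions and notation}
The algebra $\Lambda$ is special binomial unless we say otherwise. Paths are composed from left to right, and modules are finite dimensional right modules. We write $S_x$ and $P_x$ for the simple and the indecomposable projective module at $x$, and $\Omega$ for the minimal syzygy. We put $\Bbbk=\Lambda/\rad\Lambda$ and $E=\Ext^*_\Lambda(\Bbbk,\Bbbk)$.

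The characteristic homomorphism $\varphi\colon\HH^*(\Lambda,\Lambda)\to E$ has image in the graded centre. The conditions \Fg\ hold if and only if $E$ is a finite module over a subalgebra of $\HH^*(\Lambda,\Lambda)$ generated by finitely many classes of even degree. All $\Ext^*_\Lambda(M,N)$ are then finite over that subalgebra, and $\Lambda$ is Gorenstein \cite{EHSST}.

A statement holds for \emph{sufficiently divisible} $m$ if it holds for all positive multiples of some integer.

\section{\texorpdfstring{$\Ext$}{Ext} of special binomial algebras, and the universal cover}\label{sec:ext}

\subsection{Sheets and seams}
By (S1), an arm cannot be prolonged to a nonzero path on either side, and $\nu$ is injective. Hence the nonzero paths other than the $q_i$ form a basis of $\Lambda$. We may therefore change the field and the coefficients while keeping the same nonzero paths. Also, $P_i$ is injective for $i\in B$.

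Call the vertices of $B\cup\nu B$ \emph{crossings}. By (S2) we can replace each crossing by two \emph{copies} and share out its arrows between them, so that in the resulting quiver $Q'$ every nonzero path is still a path, and $p_i,q_i$ start at different copies and end at different copies. Following the arms makes $\nu$ a partial injection on the set of copies.

Join the two copies of each crossing by an edge, called a rung. For $i\in B$, attach a rectangle along $p_i$, $q_i$ and the rungs at $i$ and $\nu i$. We may assume that $Q$ is connected, and we let $\pi$ be the fundamental group of this complex. The rectangles of one $\nu$-orbit form an interval bundle over a segment or a circle. In the second case its boundary is attached along oriented cycles of $Q'$, hence injectively on fundamental groups. The complex is thus a graph of spaces, and its universal cover is a tree of spaces \cite{ScW}.

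Contracting the rungs of the universal cover gives a quiver $\tQ$ with a free action of $\pi$ and quotient $Q$. We use the same terminology in $\tQ$ as in $Q$, and write $x\in B$ if the image of $x$ lies in $B$. The tree of spaces has the following description.
\begin{itemize}
\item The quiver $\tQ$ is a union of trees, called \emph{sheets}, which are universal covers of components of $Q'$. A crossing lies in exactly two sheets. Every other vertex, and every arrow, lies in exactly one. Every nonzero path lies in a sheet.
\item If two sheets meet, their intersection is a full orbit $\dots,x,\nu x,\nu^2x,\dots$, called a \emph{seam}. The two arms from $x$ to $\nu x$ lie one in each sheet.
\item The graph $T$ with sheets as vertices and seams as edges is a tree.
\end{itemize}

A path that leaves a sheet and returns to it does so through a single seam. An innermost such excursion is a concatenation of arms, which can be exchanged for the opposite arms. So any path between two vertices of a sheet is obtained from the unique path in that sheet by exchanging arms. In particular $\tQ$ has no oriented cycles.

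Write $x\le y$ if there is a path from $x$ to $y$, and $x\preceq y$ if there is a nonzero one. The only paths from $x$ to $\nu x$ are the two arms, and
\begin{equation}\label{unique}
\parbox{0.85\textwidth}{if $x\preceq y$ and $y\ne\nu x$, then there is exactly one path from $x$ to $y$, and it meets each seam at most once.}
\end{equation}
Here $y\neq\nu x$ is understood to hold when $x\notin B$. For $x\preceq y$, the \emph{interval} $[x,y]$ is the set of $v$ with $x\le v\le y$. The \emph{interval module} $U(x,y)$ is the quotient of $P_x$ with this support. It is uniserial unless $y=\nu x$, in which case it equals $P_x$.

Let $\tL$ be the path category of $\tQ$ modulo the lifted relations. We denote a $\tL$-module and its push-down to $\Lambda$ by the same letter, so that
\[
\Ext^*_\Lambda(M,N)=\bigoplus_{h\in\pi}\Ext^*_{\tL}(M,hN).
\]

An infinite seam covers a periodic $\nu$-orbit. In each of its two sheets, its arms form a doubly infinite path, which we call a \emph{line}. Choose $D\geq 1$ such that $\nu^D$ fixes every periodic copy in $Q'$. For each infinite seam $\epsilon$ there is then a unique $z_\epsilon\in\pi$ which preserves both sheets of $\epsilon$ and acts on $\epsilon$ as $\nu^D$.

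\begin{lem}[Interlacing]\label{interlace}
If an infinite seam $\epsilon'$ meets a line of another infinite seam $\epsilon$, then this is also a line of $\epsilon'$, and the vertices of the two seams alternate along it. Moreover $z_\epsilon=z_{\epsilon'}$.
\end{lem}

\begin{proof}
Let $u'\in\epsilon'$ be interior to the arm from $u\in\epsilon$ to $\nu u$. By (S1), the part of this arm after $u'$ is a proper initial segment of an arm at $u'$. The part before $u'$ is likewise a proper final segment of an arm ending at $u'$. Iteration gives the first claim. Both $z_\epsilon$ and $z_{\epsilon'}$ translate the line, and $z_\epsilon^mu<z_{\epsilon'}^mu'<z_\epsilon^m\nu u$ for all $m$. So they translate it by the same amount, and they are equal because $\pi$ acts freely.
\end{proof}

\subsection{Strings and their syzygies}
A \emph{piece} is a subtree $W$ of a sheet with a vertex $x$, its \emph{root}, such that every vertex of $W$ is reached from $x$ by a nonzero path in $W$ which is not an arm. A piece with one vertex is \emph{trivial}.

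\begin{defn}
A \emph{string} is a union of pieces $W_j\subseteq\sigma_j$ along a geodesic $\sigma_0,\dots,\sigma_r$ of $T$, with $r\geq0$, in which consecutive pieces share a vertex, called a \emph{node}. We require the following.
\begin{enumerate}[i)]
\item Each node is a peak or a valley. A \emph{peak} is the root of both its pieces. A \emph{valley} lies in $\nu B$, and both its pieces are non-trivial paths ending there.
\item Every root which is a crossing is a peak.
\end{enumerate}
\end{defn}

Condition ii) can always be arranged by adding trivial pieces at the ends. By \eqref{unique}, a string is a tree. We identify it with the $\tL$-module which is $k$ at its vertices and on which exactly its arrows act by nonzero scalars. The isomorphism class does not depend on these scalars, and the endomorphism ring is $k$. Uniserial interval modules are strings.

Let $M$ be a string and let $x_j$ be the root of $W_j$. Write $W_j^\circ$ for $W_j$ with its valley, if any, removed. Write $P_x^\sigma$ for the tree of nonzero paths from $x$ in the sheet $\sigma$. The connected components of $P^{\sigma_j}_{x_j}\setminus W^\circ_j$ are pieces, which we call the \emph{residues} of $W_j$.

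\begin{lem}\label{syzygy}
The module $\Omega M$ is obtained from the residues by gluing residues in adjacent sheets at $v$ for each valley $v$ of $M$, and at $\nu v$ for each peak $v\in B$. It is a direct sum of strings, whose shapes do not depend on the field or the coefficients.
\end{lem}

\begin{proof}
The projective cover of $M$ is the sum of the $P_x$ over its roots. The kernel has a basis with two kinds of elements. The first are the paths ending in the sets $P^{\sigma_j}_{x_j}\setminus W_j$, where the two arms at a peak count once. The second are, for each valley $v$, a combination of the two paths ending at $v$. An arrow starting at $v$ annihilates the one of these two paths that is not in its sheet. This gives the description.

A residue of $W_j$ can be glued only at its root and at $\nu x_j$, and in the latter case it is a path. So each connected component runs along a geodesic. To make it a string, discard any trivial residue $\{\nu v\}$ that is glued to a non-trivial one, and add the trivial pieces required by ii). These prolong the geodesic, since a piece meets a seam at most once.
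\end{proof}

The \emph{future} of a module is the set of all $y$ such that $w\le y$ for some $w$ in its support. The future of $M$ contains that of $\Omega M$.

\begin{lem}[Convexity]\label{convex}
Let $M$ be a string.
\begin{enumerate}[i)]
\item Let $w\in M$, let $v$ be a node, and let $u\geq w$ lie on the seam of $v$. Then $v\le u$. If $u=v$, then $w$ lies in a piece containing $v$.
\item Every path between vertices of $M$ lies in $M$.
\item A vertex of $M$ which is not a valley is not in the future of $\Omega M$.
\item Different summands of $\Omega M$ in Lemma \ref{syzygy} have disjoint futures.
\end{enumerate}
\end{lem}

\begin{proof}
i). Suppose first that $w$ and $v$ lie in a piece with root $x$. If $u<v$, then $x\le u<v$, contrary to \eqref{unique}. Otherwise we use induction on the number of pieces between $w$ and $v$. Let $v'$ be the node next to $v$ on the side of $w$. A path from $w$ to $u$ meets the seam of $v'$ at some $u'$, and $v'\le u'\le u$ by induction. The first case, applied to $v'$, gives $v\le u$. If $u=v$, then $v'$ is a peak and $u'=v'$ by \eqref{unique}. By induction $w$ lies in a piece with root $v'$, and so $w=v'$.

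ii). Let $w\le w'$ with $w\in M$ and $w'\in W_j$. If $w\in W_j$, use \eqref{unique}. Otherwise the path meets the seam of a node $v\in W_j$ at some $u$, and $x_j\le v\le u\le w'$ by i). Hence $u=v$, and $w$ lies in the other piece at $v$. Now apply the first case twice.

iii). Let $c$ be the root of a residue of $W_j$, and suppose that $c\le w\in M$. Since $x_j<c$, part ii) shows that $c$ is the valley of $W_j$ and that $w=c$.

iv). Suppose that the future of a residue $C$ of $W_j$ contains a vertex $u$ on the seam of a node $v\in W_j$. We claim that $C$ is glued across this seam at a vertex $\le u$. We have $v\le u$ by i). If $v$ is a valley, then $v$ and the root of $C$ both lie on the path from $x_j$ to $u$ in $\sigma_j$, so $v$ is the root of $C$. If $v$ is a peak, then $u>v$. So $v\in B$ and $u\geq\nu v$, and $C$ is the only residue of $W_j$. This proves the claim.

Now let $y$ be in the future of two residues. Choose a sheet $\sigma$ containing $y$, and let $\sigma_m$ be the sheet of $M$ nearest to $\sigma$ in $T$. By the claim we may replace both residues, without changing their summands, by residues of $W_m$ with $y$ in their future. If $\sigma\ne\sigma_m$, the two paths to $y$ meet the same seam of $\sigma_m$, which is totally ordered. So in all cases the two futures share a vertex $y'\in\sigma_m$. Both roots lie on the path from $x_m$ to $y'$ in $\sigma_m$, and the two residues coincide.
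\end{proof}

\begin{prop}\label{thin}
For any two interval modules $U,V$ we have $\sum_n\dim\Ext^n_{\tL}(U,V)\le1$.
\end{prop}

\begin{proof}
This is clear if $U$ is projective or $V$ is injective, so let both be uniserial. The generators of degree $n$ in the minimal resolution of $U$ are the roots of the summands of $\Omega^nU$. Consider two different generators at vertices $y\le y'$ of $V$, belonging to summands $N$ and $N'$. We claim that their degrees are $n$ and $n+1$ for some $n$, and that the component $P_{y'}\to P_y$ of the differential is nonzero.

We use Lemma \ref{convex}. The futures of $N$ and $N'$ contain $y'$, so by iv) one of these strings is a summand of an iterated syzygy of the other. By ii) they are different, and by iii) it is $N'$ that comes later. The vertex $y'$ lies in $P_y^\sigma$ for a piece $W\subseteq\sigma$ of $N$ with root $y$, and $y'\notin W^\circ$ by iii). So $y'$ lies in a residue of $W$, and hence in a summand $N''$ of $\Omega N$. It is not a valley there, since $y'\ne\nu y$. Now iv) and iii) give $N'=N''$. Thus $y'$ is the root of that residue, which proves the claim.

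It follows that at most two generators lie in $V$. If there are two, the complex computing $\Ext^*_{\tL}(U,V)$ is acyclic.
\end{proof}

\subsection{Application: the minimal bimodule resolution}
Call $(x,y)$ a \emph{chain of degree $n$} if $\Ext^n_{\tL}(S_x,S_y)\neq0$. The degree is unique by Proposition \ref{thin}. By Lemma \ref{syzygy}, the chains and their degrees do not depend on the field or the coefficients. We say that $(x',y')$ lies \emph{inside} $(x,y)$ if $x\preceq x'$ and $y'\preceq y$. It is a \emph{face} of $(x,y)$ if moreover the two chains are different and $[x,x']\times[y',y]$ contains no third chain.

\begin{thm}\label{resolution}
A chain strictly inside a chain of degree $n$ has degree less than $n$, and it has degree $n-1$ exactly when it is a face. The minimal bimodule resolution of $\Lambda$ lifts to a $\pi$-equivariant resolution of $\tL$ with one generator $\langle x,y\rangle$ for each chain, in the degree of that chain, and with differential
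\[
\partial\langle x,y\rangle=\sum_{\text{faces }(x',y')}\kappa^{x,y}_{x',y'}\;w_{x,x'}\,\langle x',y'\rangle\,w_{y',y}.
\]
Here $w_{u,v}$ is a path from $u$ to $v$, and each $\kappa^{x,y}_{x',y'}$ has the form $\pm\prod_i\lambda_i^{a_i}$ with $a_i\in\Z$.
\end{thm}

\begin{proof}
We construct the resolution over $\mathcal O=\Z[t_i^{\pm1}:i\in B]$, with $t_i$ in place of $\lambda_i$. Suppose that it has been constructed below degree $n$, and that it specialises to the minimal resolution under every homomorphism from $\mathcal O$ to a field. The complex is split over $\mathcal O$, so the next kernel commutes with specialisation. The component at $(x,y)$ of the top of this kernel is a finite $\mathcal O$-module, whose fibres are dual to $\Ext^n_{\tL}(S_x,S_y)$ by \cite{Hap}. These have constant dimension $0$ or $1$. The module is therefore projective, and it is free since $\mathcal O$ is factorial. Lifting generators, one for each $\pi$-orbit, continues the construction.

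The differential of $\langle x,y\rangle$ can only involve chains inside $(x,y)$, each with a coefficient in $\mathcal O$. Over a field, and for interval modules $U$ and $V$, apply $\Hom(U\otimes-,V)$ to the resolution. The result computes $\Ext^*_{\tL}(U,V)$, and has a basis dual to the chains $(u,v)$ with $u\in U$ and $v\in V$.

Let $(x',y')$ be a face of $(x,y)$, and take $U=U(x,x')$ and $V=U(y',y)$. The complex is two-dimensional, so its differential is nonzero by Proposition \ref{thin}. Hence the face has degree one less than $(x,y)$. Its coefficient is nonzero in every residue field of $\mathcal O$, so it is a unit, that is, a signed monomial. Finally, induction on the size of $[x,x']\times[y',y]$ shows that the degree drops by at least two for a chain strictly inside $(x,y)$ which is not a face.
\end{proof}

The elements $\xi(x,y)$ dual to the generators form a basis of $E$, indexed by the $\pi$-orbits of chains. We write the product so that $\xi(x,y)\xi(y,y')\in k\,\xi(x,y')$, with $\xi=0$ on pairs that are not chains. For $h\in\pi$ put $c_{x,h}=\xi(x,hx)$, so that
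\[
c_{x,h}\,\xi(x,y)\in k\,\xi(x,hy).
\]
We call $h\neq1$ \emph{recurrent at $x$} if $c_{x,h}$ is not nilpotent. In that case $x<hx$, and $c_{x,h}^m$ is a nonzero multiple of $c_{x,h^m}$ for all $m\geq1$.

\section{Permanent nodes and Gorenstein algebras}\label{sec:gor}

In this section and the next, $\Lambda$ is Gorenstein of dimension $d$. Call a string $M$ \emph{stable} if it is not projective and $\Ext^{>0}_{\tL}(M,P)=0$ for all projective $P$. The non-projective summands of $\Omega^dS_x$ are stable. For stable $M$, the module $\Omega M$ has no projective summand, and $\Omega$ induces bijections $\underline{\Hom}(M,N)\to\underline{\Hom}(\Omega M,\Omega N)$. Since $\End M=k$, it follows that $\Omega M$ is again a single stable string.

\subsection{Halves of strings}
A node $v$ cuts a string into two \emph{halves}, each containing $v$. We say that a half \emph{survives} in two cases: if $v$ is a valley, and if $v\in B$ is a peak and the residue of the first piece is not $\{\nu v\}$. When both halves survive, Lemma \ref{syzygy} gives $v$ a \emph{successor} in the syzygy. The successor of a valley $v$ is the peak $v$, and the successor of a peak $v$ is the valley $\nu v$.

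Each half $H^+$ of the successor depends only on the corresponding half $H$ of $v$. A surviving half can be completed to a string by another surviving half, so $H^+$ is defined for every surviving $H$.

Consider two halves at the same vertex $v$, on the same side of its seam, and of the same type (peak or valley). We write $H\hle H'$ if some homomorphism $H\to H'$ is nonzero at $v$. Every half at a peak is $\hle$ the trivial half. A map of strings that is nonzero at a common node of the same type restricts to such maps on both halves. Conversely, two such maps glue to a map of strings. We also use an evident property of maps between strings:
\begin{equation}\label{propagate}
\parbox{0.85\textwidth}{a map which is nonzero at a vertex is nonzero along every walk from that vertex contained in both strings.}
\end{equation}

\begin{lem}[Monotonicity]\label{monotone}
Let $f\colon M\to M'$ be nonzero at $v$, a peak of both strings or a valley of both. If $v$ has a successor in $\Omega M$, then it has one in $\Omega M'$, and $\Omega f$ is nonzero there. Consequently, if $H\hle H'$ and $H$ survives, then $H'$ survives and $H^+\hle H'^+$.
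\end{lem}

\begin{proof}
Lift $f$ to the projective covers. By Lemma \ref{convex} ii), the cover of a string has dimension two at its valleys and dimension one at its other vertices.

If $v$ is a peak, the lift identifies the two summands $P_v$, so $\Omega f$ is nonzero at $\nu v$. Each piece $W'$ of $M'$ at $v$ is contained in the corresponding piece $W$ of $M$, and $f$ is nonzero on all of $W'$. A valley of $M$ at which $f$ is nonzero is a valley of $M'$. Hence $W'^\circ\subseteq W^\circ$, and both halves of $M'$ survive.

If $v$ is a valley, then $f$ is nonzero on both pieces of $M$ at $v$. The lift sends each of the two paths ending at $v$ to a nonzero multiple of the path in the same sheet. So the lift is bijective at $v$, and $\Omega f$ is nonzero at $v$.

For the last claim, complete $H$ and $H'$ by the same surviving half.
\end{proof}

\begin{lem}\label{total}
Let $H,H'$ be halves of stable strings on the same side of the same valley, or of the same peak in $B$. Then $H\hle H'$ or $H'\hle H$.
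\end{lem}

\begin{proof}
The first pieces are both final segments or both initial segments of one arm. If they differ, the shorter one is a quotient of one half and a submodule of the other. The same is true if they agree and one half has no further piece. Otherwise both halves continue at the same node $u$, and we use induction on the number of pieces, unless $u$ is a peak outside $B$. In that case the first piece contains a valley and so has a residue, and no gluing takes place on the seam of $u$. The syzygy of a stable string is connected, so the next piece has no residue. It is therefore the whole tree $P_u^\sigma$ and is the last piece, and $H=H'$.
\end{proof}

\subsection{Existence of permanent nodes}
Fix a stable string $M$ and put $M_t=\Omega^tM$; we refer to $t$ as time. In this subsection we assume that the number of nodes of $M_t$ tends to infinity. Replacing $M$ by a syzygy, we assume that it is always at least three.

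Since $M_{t+1}$ is connected, a peak of $M_t$ outside $B$ is an outermost node. A half at a peak in $B$ survives whenever it contains a second node. So only the two outermost nodes can lack a successor. We regard a node and its successors as a single node moving in time, and orient all the $M_t$ compatibly from left to right. A node that is not a successor is \emph{born}. By Lemma \ref{syzygy}, it is then an outermost peak with trivial outer half. A node is \emph{permanent} if it has successors forever.

We write $L_t(v)$ for the left half of a node $v$ at time $t$. The set
\[
\Phi=\{h\in\pi:\underline{\Hom}(hM_t,M_t)\ne0\}
\]
is finite, and it does not depend on $t$ because $M$ is stable.

\begin{lem}[Comparison]\label{compare}
Let $v$ and $v'=hv$ be peaks of $M_t$ in $B$, where $h\notin\Phi$ takes the right-hand sheet at $v$ to that at $v'$. If the right half at $v'$ is trivial, then $L_t(v')\hle hL_t(v)$.
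\end{lem}

\begin{proof}
Otherwise $hL_t(v)\hle L_t(v')$ by Lemma \ref{total}. Gluing with the map onto the trivial right half gives a map $hM_t\to M_t$ which is nonzero at the root $v'$. It does not factor through a projective, since $hM_t$ has no projective summand. So $h\in\Phi$, a contradiction.
\end{proof}

\begin{lem}\label{permanent}
Some $M_t$ has a permanent node.
\end{lem}

\begin{proof}
Suppose not. There are finitely many trivial halves up to $\pi$, so there is an $N$ such that any of them that survives $N$ steps survives forever. For large $t$, every node of $M_t$ was born after time $0$. All but at most $2N$ of these nodes live for $N$ more steps. For each of those, the half that was trivial at birth survives forever.

Taking $t$ large, we find arbitrarily many such nodes born on the same side, say the right. We may also assume that they have the same type, and that they are translates of each other by elements of $\pi$ preserving sides. Let $v$ be the leftmost of them, and choose another one $v'=hv$ with $h\notin\Phi$. Then $v$ is older than $v'$. At the time $t'$ when $v'$ is born, both are peaks in $B$, and they are again related by $h$. By Lemma \ref{compare}, $L_{t'}(v')\hle hL_{t'}(v)$.

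The right halves of $v$ and $v'$ survive forever. As long as $v$ is alive, the left half of $v'$ contains $v$ and therefore survives. By Lemma \ref{monotone}, the left half of $v$ then survives too, and the inequality persists. Hence $v$ is permanent, a contradiction.
\end{proof}

\subsection{Chains over Gorenstein algebras}
Let $\|h\|$ be the translation length of $h\in\pi$ on the geometric realisation of $T$. We call $h$ \emph{elliptic} if $\|h\|=0$ and \emph{hyperbolic} otherwise. We need two standard facts about trees \cite[I.6]{Ser}. An element taking an edge of an oriented geodesic to a different edge of it, preserving the orientation, is hyperbolic. On a finitely generated abelian group of automorphisms, $\|\cdot\|$ is the absolute value of a homomorphism to $\Z$.

\begin{prop}[Sector decomposition]\label{sectors}
For each vertex $x$ of $\tQ$, the set of $y$ such that $(x,y)$ is a chain is a finite union of sets $\Sigma y_0$, where $\Sigma\subseteq\pi$ is a submonoid with the following properties.
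\begin{enumerate}[i)]
\item Either $\Sigma$ has at most one generator, or it is generated by a hyperbolic element and an elliptic element which commute.
\item We have $c_{x,h}\,\xi(x,y)\ne0$ for all $h\in\Sigma$ and $y\in\Sigma y_0$.
\end{enumerate}
In particular, every element of $\Sigma$ other than $1$ is recurrent at $x$.
\end{prop}

\begin{proof}
The vertices $y$ in question are the roots of the syzygies of $S_x$. Finitely many of them may be ignored, as $\Sigma$ may be trivial. So it suffices to treat the roots of the strings $M_t$, for a stable summand $M$ of $\Omega^dS_x$. It is enough to check ii) on generators of $\Sigma$, and we do so as follows.

Let $f\colon M_{t+n}\to hM_t$ be a map with $n>d$. Since $\Ext^{>d}_{\tL}(S_x,-)$ vanishes on projectives, the connecting map
\[
\Ext^n_{\tL}(S_x,S_{hx})\longrightarrow\Ext^{n+d+t}_{\tL}(S_x,\Omega^{d+t}S_{hx})
\]
is bijective. So the class of $f$, extended by zero on the other summands, comes from a multiple of $c_{x,h}$. Therefore
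\begin{equation}\label{acts}
\parbox{0.85\textwidth}{if $y$ is a root of $M_{t+s}$ and $\Omega^sf$ is nonzero at $hy$, then $c_{x,h}\,\xi(x,y)\neq0$.}
\end{equation}

Up to $\pi$ there are finitely many strings with a given number of nodes. If the number of nodes of $M_t$ does not tend to infinity, we thus have $M_{t+n}\cong hM_t$ for some $t$, $h$ and $n>d$. The monoid generated by $h$ then does the job.

Otherwise, by Lemma \ref{permanent}, we may assume that $M$ has a permanent node $v$. Call a side of $v$ \emph{growing} if the number of nodes in the corresponding half $H_t$ tends to infinity. A growing side acquires infinitely many permanent nodes, and all but finitely many of them are born on that side. On a side that is not growing, $H_t$ is eventually periodic up to $\pi$. Replace $D$ by a multiple so that $2D>d$ and $2D$ is divisible by these periods.

\emph{The elliptic element.} Let $z=z_\epsilon$ for the seam $\epsilon$ of $v$. Nodes between two permanent nodes are permanent, and adjacent permanent nodes lie on a common line. By Lemma \ref{interlace}, every permanent node gives the same element $z$. Thus $z$ moves each permanent node forward by $2D$ steps in time.

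We claim that $H_{t+2D}\hle zH_t$ on both sides of $v$ for large $t$. On a side that is not growing we have equality. On a growing side, take a permanent node born there. At its birth its outer half is trivial, so the analogous inequality holds for that half. By Lemma \ref{monotone} it holds at all later times. Between this node and $v$ the strings $M_{t+2D}$ and $zM_t$ agree, and the claim follows.

For some $t_0$ we thus get a map $f\colon M_{t_0+2D}\to zM_{t_0}$ which is nonzero at the node $v$. By Lemma \ref{monotone} and \eqref{propagate}, each syzygy of $f$ is nonzero at every permanent node of its target, and on the whole of any side that is not growing. By \eqref{acts}, the element $z$ satisfies ii) on all peaks of permanent nodes from time $t_0$ on. It also does so on the roots of a side that is not growing, and these form finitely many orbits of the monoid generated by $z$.

\emph{The hyperbolic element.} Suppose that the right side is growing; the left side is symmetric. Among the permanent nodes born on the right after $t_0$, infinitely many have birth times congruent modulo $2D$ and birthplaces related by elements of $\pi$ preserving sides. Let $u$ be the first of them, born at $y_1$ at time $t_1$. A later one $u'$ is born at $gy_1$ at time $t_2=t_1+2De$. At that time $u$ is at $z^ey_1$, and $h=gz^{-e}$ takes $u$ to $u'$. Different $u'$ lie on different seams, so we may choose $u'$ with $h\notin\Phi$. Lemma \ref{compare} and the syzygies of $f$ give
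\[
L_{t_2}(u')\hle hL_{t_2}(u)\hle hz^eL_{t_1}(u)=gL_{t_1}(u).
\]
Hence there is a map $M_{t_2}\to gM_{t_1}$ which is nonzero at $u'$. The element $g$ takes the seam of $u$ to that of $u'$ and preserves sides. So $g$ is hyperbolic, and $gzg^{-1}=z$.

The right half of $u'$ at time $t_2+s$ is the translate by $g$ of the right half of $u$ at time $t_1+s$, since both evolve from trivial halves. Let $Y$ be the set of all roots in the right halves of $u$ from time $t_1$ on. Then $gY\subseteq Y$. By Lemma \ref{monotone}, \eqref{propagate} and \eqref{acts}, the element $g$ satisfies ii) on $Y$.

Since $g$ moves roots forward in time, $Y$ is the union of the sets $g^a(Y\setminus gY)$ with $a\geq0$. Up to a finite set, $Y\setminus gY$ consists of the peaks of the permanent nodes from $u$ up to, but not including, $u'$. These form finitely many orbits of the monoid generated by $z$, and their translates by $g^a$ are again peaks of permanent nodes. So $Y$ is a finite union of sets $\Sigma y_0$ satisfying ii), with $\Sigma$ generated by $g$, or by $g$ and $z$. The remaining roots, between $v$ and $u$, are peaks of finitely many permanent nodes, and $z$ takes care of them.
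\end{proof}

\section{Periodicity operators}\label{sec:per}

In this section we assume that $\Lambda$ is Gorenstein and that all $\lambda_i$ are roots of unity. The coefficients in Theorem \ref{resolution} are then roots of unity too.

\subsection{Recurrent elements and their slopes}
Two elements of $\pi$ lie on the same \emph{ray} if a positive power of one equals a positive power of the other. If $g$ is recurrent at $x$, its \emph{slope} at $x$ is $\|g\|/\deg c_{x,g}$. It depends only on $x$ and the ray of $g$.

\begin{lem}\label{recurrence}
\begin{enumerate}[i)]
\item Let $g$ have infinite order, and let $(x,g^my)$ be a chain for infinitely many $m>0$. Then a positive power of $g$ is recurrent at both $x$ and $y$.
\item The elements that are recurrent at $x$ with a given slope lie on finitely many rays.
\end{enumerate}
\end{lem}

\begin{proof}
i). Infinitely many of the vertices $g^my$ lie in one set $\Sigma y_0$ of Proposition \ref{sectors}. By Dickson's lemma, $g^{m'}y=hg^my$ for some $m'>m$ and $h\in\Sigma$. Then $g^{m'-m}=h$ is recurrent at $x$. For $y$, apply the same argument to $g^{-1}$ and the opposite algebra, which is again Gorenstein and special binomial.

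ii). By the same argument with $y=x$, a recurrent element has a positive power in one of finitely many monoids $\Sigma$. If $\Sigma$ is generated by a hyperbolic $g$ and an elliptic $z$, then $g^az^b$ has slope $a\|g\|/(a\deg c_{x,g}+b\deg c_{x,z})$. This number determines the ratio $a:b$.
\end{proof}

\subsection{Cocycles on an interval}
Let $J$ be an interval, with interval module $U$. Let $A_J$ be the algebra of the full subcategory of $\tL$ on $J$. Sending a path to the sum of its lifts in $J$ defines a homomorphism $\Lambda\to A_J$. The action on $U$ embeds $A_J$ in $\End_k(U)$, with endomorphisms acting on the right. Each $u\in J$ gives a homomorphism $A_J\to k$. We obtain multiplicative maps
\[
\HH^*(\Lambda,A_J)\to\Ext^*_\Lambda(U,U),\qquad \HH^*(\Lambda,A_J)\to\Ext^*_\Lambda(S_u,S_u).
\]
These algebras are graded by $\pi$, and the maps respect the grading, which we call weight. In weight $h$, the cochains with values in $\End_k(U)$ have a basis dual to the chains $(u,hu')$ with $u,u'\in J$. Those with values in $A_J$ correspond to $u\le u'$. The second map reads off the coefficient of $(u,hu)$.

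Let $g$ have infinite order, and let $J_g$ be the set of vertices of $J$ at which $g$ is recurrent. Call $g$ \emph{adapted} to $J$ if every chain $(u,g^mu')$ with $u,u'\in J$ and $m\ge1$ has $u,u'\in J_g$. By Lemma \ref{recurrence} i), sufficiently divisible powers of $g$ are adapted to $J$. If $g$ is adapted to $J$, then it is adapted to all subintervals, and its powers are adapted, with the same set $J_g$.

\begin{lem}\label{local}
Let $g$ be adapted to $J=[x,x']$, with $x\ne x'$ and $J_g=\{x,x'\}$.
\begin{enumerate}[i)]
\item The elements $c_{x,g}$ and $c_{x',g}$ have the same degree $n$.
\item For every $m\geq1$, the pair $(x,g^mx')$ is a chain of degree $nm+1$.
\item For sufficiently divisible $m$, the $A_J$-valued cochain of weight $g^m$ and degree $nm$ with components $c_{x,g}^m$ and $c_{x',g}^m$ is a cocycle.
\end{enumerate}
\end{lem}

\begin{proof}
The only possible chains in $J\times g^mJ$ are
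\[
\alpha_m=(x,g^mx),\quad\beta_m=(x',g^mx'),\quad\gamma_m=(x,g^mx'),\quad\delta_m=(x',g^mx).
\]
The first two are chains, and neither lies inside the other. By Proposition \ref{thin}, at least one of the last two is a chain. If $\gamma_m$ is a chain, then $\alpha_m$ and $\beta_m$ are faces of it. If $\delta_m$ is a chain, it is a face of both. Theorem \ref{resolution} now gives i).

In weight $g^m$ and degree $nm$, the $A_J$-valued cochains are thus spanned by $\alpha_m^*$ and $\beta_m^*$, and there are no nonzero coboundaries. A class of this weight and degree is therefore determined by its images in $\Ext^*_\Lambda(S_x,S_x)$ and $\Ext^*_\Lambda(S_{x'},S_{x'})$.

ii). Suppose that $\gamma_m$ is not a chain. Then $\alpha_m^*$ and $\beta_m^*$ define classes $a,b\in\HH^*(\Lambda,A_J)$. By the previous paragraph, $ab=0$, and $a^2$ is represented by a nonzero multiple of $\alpha_{2m}^*$. Pass to $\Ext^*_\Lambda(U,U)$. There, a nonzero coboundary of weight $g^l$ and degree $nl$ comes from $\delta_l^*$, and so involves both $\alpha_l^*$ and $\beta_l^*$. Hence the images of $a$, $b$ and $a^2$ are nonzero. But the images of $a$ and $b$ are proportional by Proposition \ref{thin}, which contradicts $ab=0$.

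iii). By ii) and Theorem \ref{resolution}, the cochain $\alpha_1^*+\theta\beta_1^*$ is a cocycle for some root of unity $\theta$. The $m$-th power of its class has components $c_{x,g}^m$ and $\theta^mc_{x',g}^m$.
\end{proof}

\subsection{The operator attached to a slope}
Fix $s\geq0$. For each vertex $x$, choose one element recurrent at $x$ on each ray that has slope $s$ at $x$. We can do this so that the resulting set $\mathcal X$ of pairs $(x,g)$ is invariant under $h\cdot(x,g)=(hx,hgh^{-1})$. It has finitely many orbits by Lemma \ref{recurrence} ii). Passing to powers, we arrange that all the $c_{x,g}$ have the same even degree $n$.

\begin{prop}\label{lift}
For sufficiently divisible $m$, the element $\sum_{(x,g)\in\mathcal X/\pi}c_{x,g}^m$ of $E$ lies in the image of $\varphi$.
\end{prop}

\begin{proof}
There are finitely many orbits of triples $(u,g,J)$ with $(u,g)\in\mathcal X$ and $J$ an interval containing $u$. Raising all the $g$ to a common power, we may assume that $g$ is adapted to $J$ in each triple. Let $x\in J_g$ be comparable with $u$. By Lemma \ref{local} i), applied to successive elements of $J_g$ between $u$ and $x$, the element $c_{x,g}$ has degree $n$. So $g$ has slope $s$ at $x$, and $g^l=g'^l$ for some $l\geq1$ and some $(x,g')\in\mathcal X$. After passing to a further common power, we have $(x,g)\in\mathcal X$ in all these cases.

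Take $m$ such that Lemma \ref{local} iii) holds for all triples to which it applies. Write $c_{x,g}^m=a_{x,g}c_{x,g^m}$ with $a_{x,g}\in k^\times$. Define a $\Lambda$-valued cochain $\chi$ of degree $nm$ by
\[
\chi\langle x,g^mx\rangle=a_{x,g}\,e_x\qquad\text{for }(x,g)\in\mathcal X,
\]
and by zero on the other generators. Here $e_x\in\Lambda$ is the idempotent at the image of $x$. Composing $\chi$ with $\Lambda\to\Bbbk$ gives the stated element of $E$, so it remains to show that $\chi$ is a cocycle.

Let $(x,y)$ be a chain of degree $nm+1$. A face $(u,hu)$, with $h=g^m$ and $(u,g)\in\mathcal X$, contributes to $\chi\partial\langle x,y\rangle$ a multiple of the image of a path from $x$ through $u$ to $x'=h^{-1}y$. This vanishes unless $x\preceq x'$. Fix an $h$ with a nonzero contribution, and put $J=[x,x']$.

Since $(x,hx')$ is a chain, $x$ and $x'$ lie in $J_g$. So $(x,g)$ and $(x',g)$ lie in $\mathcal X$, and $x\ne x'$ for degree reasons. Let $x_1$ be minimal in $J_g\setminus\{x\}$. By Lemma \ref{local} ii), the pair $(x,hx_1)$ is a chain of degree $nm+1$ inside $(x,hx')$. Theorem \ref{resolution} forces $x_1=x'$, so that $J_g=\{x,x'\}$. Thus exactly the two faces $(x,hx)$ and $(x',hx')$ contribute for this $h$, and their contributions cancel by Lemma \ref{local} iii).
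\end{proof}

\section{Main theorem}\label{sec:main}

We first show that finitely many of these operators suffice, and then that the coefficients can obstruct finite generation.

\begin{prop}\label{sufficient}
If $\Lambda$ is Gorenstein and satisfies {\rm(R)}, then it satisfies \Fg.
\end{prop}

\begin{proof}
The hypotheses and the conclusion are unaffected by field extension, so let $k$ be algebraically closed. Let $k^\times_{\rm tors}$ be its group of roots of unity. By (R), the rule $[p_i]-[q_i]\mapsto\lambda_i$ defines a homomorphism from a subgroup of $\Z^{Q_1}$ to the divisible group $k^\times/k^\times_{\rm tors}$. Extend it to $\Z^{Q_1}$ and lift it to $k^\times$. Rescaling the arrows accordingly, we may assume that all $\lambda_i$ are roots of unity.

Apply Proposition \ref{sectors} to one vertex in each $\pi$-orbit. Consider the finite set consisting of $0$ and the slopes of the generators of the resulting monoids. For each $s$ in this set, Proposition \ref{lift} gives a sum $\chi_s$ of elements $c_{x,g}$ which lies in the image of $\varphi$, and is therefore central. We choose it so that it stays in the image when all its terms are raised to any common power.

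Fix $s$ and $x$, and let $c_j=c_{x,g_j}$ be the terms of $\chi_s$ at $x$. We first arrange that they commute. Centrality gives $\sum_jc_jc_i=\sum_jc_ic_j$, and the nonzero terms on either side have distinct weights. So for fixed $i$ there is a partial injection $\tau$ with $c_jc_i=c_ic_{\tau j}$ whenever $c_jc_i\ne0$. Iterating, we see that either $c_jc_i^l=0$ for large $l$, or $c_j$ commutes with a power of $c_i$. After passing to a common power, each product $c_jc_i$ is zero or equal to $c_ic_j$. Since this holds for both orders of $i$ and $j$, the $c_j$ commute.

Suppose that $i\ne j$ and $c_ic_j$ is not nilpotent. Then $g_i$ and $g_j$ commute, and all $g_i^ag_j^b$ with $a,b>0$ are recurrent at $x$. Different ratios $a:b$ give different rays. Indeed, otherwise $g_i^e=g_j^{e'}$ with $(e,e')\neq(0,0)$. The exponents would have the same sign because $x<g_ix$ and $x<g_jx$, and so $g_i$ and $g_j$ would lie on the same ray.

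The slope of $g_i^ag_j^b$ is $s|a\pm b|/(a+b)$, with a sign independent of $a$ and $b$. By Lemma \ref{recurrence} ii), it cannot be constant. Hence $s>0$ and the sign is negative, so that $g_ig_j$ has slope $0$.

Let $\mathfrak a\subseteq E$ be the ideal generated by the $\chi_s$. We have
\[
c_i^2=c_i\chi_s-\sum_{j\ne i}c_ic_j.
\]
For $s=0$, the products $c_ic_j$ are commuting nilpotent elements. So $c_{x,h}$ is nilpotent modulo $\mathfrak a$ for every recurrent $h$ of slope $0$. For $s>0$, it follows that each $c_ic_j$ is nilpotent modulo $\mathfrak a$, and hence so is $c_i$.

Thus $c_{x,h}$ is nilpotent modulo $\mathfrak a$ for every generator $h$ of one of our monoids. By Proposition \ref{sectors} ii), all but finitely many basis elements of $E$ lie in $\mathfrak a$. Therefore $E$ is a finite module over the algebra generated by the $\chi_s$.
\end{proof}

\begin{prop}\label{band}
If {\rm(R)} fails, then some $\Lambda$-module has syzygies of bounded dimension but is not eventually periodic.
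\end{prop}

\begin{proof}
Let $n\in\Z^B$ violate (R). For a copy $u$ in $Q'$ of a vertex $i\in B$, let $\bar u$ be the other copy, and let $p_u$ be the arm starting at $u$. Define $\lambda(u)$ by $p_u=\lambda(u)p_{\bar u}$. Put $n(u)=n_i$ if $p_u=p_i$, and $n(u)=-n_i$ otherwise. Then
\begin{equation}\label{cycle}
\sum_un(u)[p_u]=0.
\end{equation}
Taking boundaries in $Q'$ shows that $n$ is constant on $\nu$-orbits of copies and vanishes on the non-periodic ones.

Let $G$ be the finite graph whose vertices are the $\pi$-orbits of lines, and whose oriented edges are the periodic $\nu$-orbits $O$ of copies with $O\neq\bar O$. The edge $O$ starts at the line formed by its arms, and its reverse is $\bar O$. We claim that $O\mapsto|O|\,n(O)$ is a $1$-cycle on $G$.

Take the first arrow of an arm of an infinite seam, lying on a line $\ell$. By Lemma \ref{interlace}, the arms of infinite seams that contain this arrow lie on $\ell$, and there is one for each infinite seam meeting $\ell$. So \eqref{cycle} says that the values of $n$ on these seams, taken on the side of $\ell$, add up to zero. As the seams alternate, $n$ has mean zero along $\ell$. A periodic copy determines its line, so it occurs only once in each minimal period of $\ell$. Since $n(O)=0$ when $O=\bar O$, the claim follows.

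Put $\lambda(O)=\prod_{a=0}^{D-1}\lambda(\nu^au)$ for $u\in O$. This is a $1$-cochain on $G$ with values in $k^\times$, and its value on our cycle is $(\prod_i\lambda_i^{n_i})^D$. Hence $G$ has a simple closed walk $O_1,\dots,O_l$ for which $\theta=\prod_j\lambda(O_j)$ has infinite order. Extend this walk periodically. The orbits $\bar O_j$ and $O_{j+1}$ are different and lie on the same line.

Choose $u_1\in O_1$. By Lemma \ref{interlace}, the arm starting at $\bar u_1$ has an interior vertex $u_2\in O_2$. The arm ending at $\bar u_2$ has an interior vertex $u_3\in O_3$, and so on. These segments of arms form a zigzag in $Q$, with peaks at $u_1,u_3,\dots$ and valleys at $u_2,u_4,\dots$. By finiteness, a part of it closes up after going $e\geq1$ times around the closed walk.

Let $N(\mu)$ be the band module on this closed zigzag, with parameter $\mu\in k^\times$. It has a generator $b_j$ at each peak and a relation $b_jw_j=\mu_jb_{j+1}w_j'$ at each valley, where $w_j,w_j'$ are the segments of the zigzag and $\prod_j\mu_j=\mu$. Its syzygy is generated by the elements $b_jw_j-\mu_jb_{j+1}w'_j$ of the projective cover. As in Lemma \ref{syzygy}, it is a band module on the zigzag formed by the remaining parts of the arms. Using $p_u=\lambda(u)p_{\bar u}$ in the socle of each projective summand, we find that its parameter is $\mu\prod(-\lambda(u_j))$, the product being over the peaks.

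After $2D$ steps the original zigzag returns, and the node $u_j$ has been a peak at each of $u_j,\nu u_j,\dots,\nu^{D-1}u_j$. Hence
\[
\Omega^{2D}N(\mu)\cong N(\theta^e\mu).
\]
The $N(\mu)$ are band modules over the monomial algebra obtained by killing the arms, attached to one cyclically reduced word. Such modules are non-isomorphic for different $\mu$, as $\mu$ is recovered from the regular part of the linear relation defined by the word \cite{GP,BR,Kr}. So $N(1)$ has infinitely many non-isomorphic syzygies.
\end{proof}

\begin{thm}\label{main}
Let $\Lambda$ be a special binomial algebra over any field. The following are equivalent.
\begin{enumerate}[(1)]
\item $\Lambda$ satisfies \Fg.
\item $\Lambda$ is Gorenstein, and every module whose syzygies have bounded dimension is eventually periodic.
\item $\Lambda$ is Gorenstein and satisfies {\rm(R)}.
\end{enumerate}
\end{thm}

\begin{proof}
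Assume (1). Then $\Lambda$ is Gorenstein by \cite{EHSST}, and we recall the standard argument for periodicity. If the syzygies of $N$ have bounded dimension, then $\Ext^*_\Lambda(N,\Bbbk)$ is a finite module of Krull dimension at most one over a Noetherian algebra of Hochschild classes. So some class of positive degree acts bijectively on it in large degrees. By Nakayama's lemma, the corresponding endomorphism of the minimal resolution of $N$ is an isomorphism in large degrees. This gives (2).

Proposition \ref{band} shows that (2) implies (3), and Proposition \ref{sufficient} shows that (3) implies (1).
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Consequences}

\begin{cor}
Let $\Lambda$ be special binomial, for instance monomial or special biserial. Suppose that all $\lambda_i$ are roots of unity, or that the vectors $[p_i]-[q_i]$ are linearly independent. Then $\Lambda$ satisfies \Fg\ if and only if it is Gorenstein. This applies to every special binomial algebra over an algebraic extension of a finite field.
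\end{cor}

\begin{cor}
If $\Lambda$ is Gorenstein and satisfies {\rm(R)}, then $\HH^*(\Lambda,\Lambda)$ is a finitely generated algebra of Krull dimension at most two.
\end{cor}

\begin{proof}
Finite generation follows from \Fg\ \cite{EHSST}. By Proposition \ref{sectors}, the number of orbits of chains of degree $n$ grows at most linearly in $n$. By Theorem \ref{resolution}, so does $\dim\HH^n(\Lambda,\Lambda)$.
\end{proof}

\subsection{Examples}
The first example shows that the theorem reaches new singularity categories.

\begin{exmp}\label{new}
Let $Q$ have arrows $a\colon1\to2$, $b\colon2\to1$ and $y\colon1\to1$, and let
\[
\Lambda=kQ/(ba,\ y^2,\ bya,\ aby-\lambda\,yab).
\]
This algebra is special biserial. The module $P_1$ is injective, $P_2\cong a\Lambda$, and the injective module at $2$ is $P_1/a\Lambda$. The same holds on the left, so $\Lambda$ is Gorenstein of dimension one. By Theorem \ref{main}, it satisfies \Fg\ exactly when $\lambda$ is a root of unity.

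Lemma \ref{syzygy} gives $\dim\Ext^n_\Lambda(S_1,S_1)=\lfloor n/2\rfloor+1$. So $S_1$ is not periodic in the singularity category, whereas every object is periodic in that of a Gorenstein monomial algebra \cite{DGT}.

The Serre functor of the singularity category is $\mathcal N[-1]$, where $\mathcal N$ is the derived Nakayama functor \cite{BIKP}. From the resolutions of the two injective modules we get
\[
\mathcal N^{-1}S_1={\rm RHom}_\Lambda(\Hom_k(\Lambda,k),S_1)\cong P_2/\soc P_2.
\]
This is $S_1[1]$ in the singularity category, so $\mathcal NS_1\cong S_1[-1]$ there. Over a self-injective algebra, a module $X$ with $\mathcal NX\cong\Omega X$ has syzygies of bounded length, and so its groups $\Ext^n(X,X)$ have bounded dimension. Hence the singularity category of $\Lambda$ is not equivalent to that of any self-injective algebra.
\end{exmp}

The criterion fails in two neighbouring classes, for which we do not give a classification.

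\begin{exmp}
The algebra $k[x,y,z]/(xy,xz,yz,x^2-y^2,x^2-z^2)$ is self-injective and its coefficients equal $1$, but its socle is reached by three arms instead of two. The Poincar\'e series of $k$ is $1/(1-3t+t^2)$, so the Betti numbers grow exponentially and \Fg\ fails.
\end{exmp}

\begin{exmp}
The algebra $\Lambda=k\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy)$ is self-injective and biserial, with coefficients $\pm1$. Since $(y+tx)(y+t'x)=(1+t-t')xy$, the syzygy of $(y+tx)\Lambda$ is $(y+(t+1)x)\Lambda$. These modules have different annihilators for different $t$. In characteristic zero they are therefore bounded and not eventually periodic, and \Fg\ fails. So special biserial algebras cannot be replaced by arbitrary biserial algebras in the first corollary above.
\end{exmp}

\end{document}
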